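\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Birational Calabi-Yau 3-folds and\\ double counting on Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ch}{ch}
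\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\length}{length}

\begin{document}
\maketitle

\begin{abstract}
Toda proved that motivic Gopakumar-Vafa invariants are preserved by
birational maps between Calabi-Yau 3-folds. His proof rests on Bridgeland
stability conditions and Joyce's wall-crossing formula. We give a short
proof which uses neither. The moduli spaces on the two sides of a flop are
described by open subsets of a single Quot scheme, and these are compared by
counting extensions in two ways.
\end{abstract}

\section{Introduction}
The starting point of the subject is a classical theorem of Koll\'ar.

\begin{thm}[\cite{Kof}]\label{first}
Birational Calabi-Yau 3-folds have equal Betti numbers.
\end{thm}

A 3-fold is the moduli space of its own zero dimensional stable sheaves, and
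Toda~\cite{Toda} extended Theorem~\ref{first} to moduli spaces of one
dimensional stable sheaves. His theorem is a statement about two projective
varieties, but his proof passes through the space of stability conditions on
a triangulated category and through Hall algebras of moduli stacks of
complexes. This suggests the following question, which we answer
affirmatively.

\begin{question}
Can the two moduli spaces be compared directly, by cutting and pasting
varieties?
\end{question}

\subsection{Gopakumar-Vafa invariants}
Let $X$ be a Calabi-Yau 3-fold, and let $M_X(\beta)$ be the moduli space of
stable sheaves with curve class $\beta$ and Euler characteristic one.
Following a proposal of Gopakumar and Vafa~\cite{GV}, Hosono, Saito and
Takahashi~\cite{HST} extracted integers from the Lefschetz actions attached
to the map from $M_X(\beta)$ to the Chow variety. The motivic version
of~\cite{Toda} attaches to this map a polynomial $P_X(\beta)\in\ZZ[t,s]$.
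The \emph{motivic Gopakumar-Vafa invariants} $n_g^{\beta}(X)$ are then read
off from $P_X(\beta)$ by a universal formula.

Flop formulas have since been found for other invariants: see~\cite{Cal} for
Donaldson-Thomas invariants, and~\cite{MT}, \cite{Twall} for Gopakumar-Vafa
invariants defined by vanishing cycles. For the motivic invariants, the only
earlier proof we know is that of~\cite{Toda}.

\subsection{Main result}
We give a new proof of the following statement, whose second assertion
is~\cite[Theorem~1.4]{Toda}.

\begin{thm}\label{result}
For any birational map $\phi\colon W\dashrightarrow X$ of Calabi-Yau 3-folds
and any $\beta\in N_1(W)$, we have $P_W(\beta)=P_X(\phi_{\ast}\beta)$.
Consequently
$$n_g^{\beta}(W)=n_g^{\phi_{\ast}\beta}(X)\quad\mbox{for all }g\ge 0.$$
\end{thm}

Like~\cite{Toda}, we use the decomposition of $\phi$ into flops and
Bridgeland's derived equivalence for a flop. We also use Koll\'ar's local
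description of a flop. Beyond this, the comparison needs only standard
moduli theory of sheaves, Serre duality and linear algebra. It involves no
stability conditions on triangulated categories, Harder-Narasimhan
filtrations, stacks or Hall algebras.

\subsection{Strategy of the proof of Theorem~\ref{result}}
Suppose that $\phi$ is a flop, and let $f\colon X\to Y$ contract the curves
$C_1,\dots,C_r$. Put $S_i=\oO_{C_i}(-1)$. Call a sheaf $E$ on $X$
\emph{admissible} if $\dR f_{\ast}E$ is a one dimensional stable sheaf of
Euler characteristic one. For classes of positive degree on $Y$, we show
that
\begin{align*}
M_X(\phi_{\ast}\beta)&\leftrightarrow
\{E\mbox{ admissible of class }\phi_{\ast}\beta \mid
\Hom(E,S_i)=0\mbox{ for all }i\},\\
M_W(\beta)&\leftrightarrow
\{E\mbox{ admissible of class }\phi_{\ast}\beta \mid
\Hom(S_i,E)=0\mbox{ for all }i\}.
\end{align*}
Now fix $T=\bigoplus S_i^{\oplus n_i}$. An injection $T\to E$ exhibits $E$
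as an extension of an admissible sheaf by $T$, and a surjection $E\to T$
exhibits it as an extension in the opposite order. By Serre duality, there
are as many injections as surjections when $E$ varies. As $(n_i)$ varies,
these equalities form a triangular system. It shows that the vectors
$(\dim\Hom(S_i,E))_i$ and $(\dim\Hom(E,S_i))_i$ are equally distributed. In
particular they vanish equally often, which is the theorem. Classes of
degree zero on $Y$ are treated by Koll\'ar's involution.

Several of the ideas come from earlier work. The vanishing conditions above
come from Bridgeland's perverse coherent sheaves~\cite{Br}. Nakajima and
Yoshioka~\cite{NY} used them, and the stratifications by the dimensions of
these $\Hom$ spaces, for sheaves on a blown-up surface. The
symmetry~(\ref{sym}) below is also the reason for the invariance
in~\cite{Toda}. Comparisons of two extension spaces by Serre duality appear
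in the theory of stable pairs~\cite{PT}, \cite{ST}. Our contribution is to
observe that for Euler characteristic one the whole problem reduces to
admissible sheaves, where a single double count replaces the wall-crossing
formula.

Section~\ref{review} recalls the definition of the invariants.
Section~\ref{flops} establishes the two correspondences above, and
Section~\ref{count} carries out the count. Theorem~\ref{result} is proved in
Section~\ref{Bir}. For completeness, two known lemmas are proved in
Section~\ref{tech}.

\subsection{Terminology used in this paper}
We work over $\CC$. Varieties may be reducible, and sheaves are coherent.
A Calabi-Yau 3-fold is a smooth connected projective 3-fold $X$ with
$\omega_X\cong\oO_X$, and $D(X)$ is its bounded derived category. The real
vector spaces of numerical classes of divisors and of curves are $N^1(X)$
and $N_1(X)$. If $\phi\colon W\dashrightarrow X$ is an isomorphism in
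codimension one, then $\phi_{\ast}$ denotes the strict transform on $N^1$,
and is defined on $N_1$ by $\phi_{\ast}D\cdot\phi_{\ast}\beta=D\cdot\beta$.
The Chow variety of effective one cycles of class $\beta$ is
$\Chow_{\beta}(X)$; it is a point for $\beta=0$. A sheaf $E$ of dimension at
most one has a fundamental one cycle $\cyc(E)$, whose class is
$[E]=\ch_2(E)$.

We write $K_0(\Var/A)$ for the Grothendieck group of varieties over $A$, and
$\LL=[\mathbb{A}^1]$. When computing in this group we stratify freely, so a
\emph{map} of varieties is only required to be a morphism on each piece of a
finite stratification. In characteristic zero, a bijective map over $A$
gives an equality of classes. We use three standard facts on flat families
$\{E_q\}$, $\{F_q\}$ of sheaves on a projective variety.
\begin{itemize}
\item After stratifying the base, the spaces $\Hom(E_q,F_q)$ form vector
bundles, compatibly with base change.
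\item If the $E_q$ are one dimensional, then $q\mapsto\cyc(E_q)$ is a map to
the Chow variety (cf.~\cite[Section~I.3]{Ko}).
\item A family of complexes whose derived fibers are all sheaves is a flat
family of sheaves~\cite[Lemma~4.3]{Br0}. We call this the \emph{flatness
criterion}.
\end{itemize}

\section{Review of motivic Gopakumar-Vafa invariants}\label{review}
In this section we recall the definitions of~\cite[Section~4]{Toda}.

\subsection{Motivic invariants of varieties}
Let $A$ be a projective variety with an ample divisor $H$, and let
$\pi\colon Z\to A$ be a morphism from a smooth projective variety. Put
$\eta=\pi^{\ast}H$. The graded $\CC[\eta]$-module $H^{\ast}(Z,\CC)$ is a
direct sum of Jordan cells, each with a basis $v,\eta v,\dots,\eta^{l-1}v$
where $v$ is homogeneous. Summing over the cells, we set
$$P(Z,\pi)=\sum t^{\deg v}s^{l-1}.$$
For a variety $F$, let $p(F)\in\ZZ[t]$ be its virtual Poincar\'e polynomial,
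so that $p(F)=\sum b_i(F)t^i$ when $F$ is smooth and projective. The proof
of the next lemma is given in Section~\ref{tech}.

\begin{lem}\label{ups}
There is a unique homomorphism $\Upsilon_A\colon K_0(\Var/A)\to\ZZ[t,s]$
with $\Upsilon_A[Z]=P(Z,\pi)$ for all $(Z,\pi)$ as above. It is independent
of $H$ and has the following properties.

(i) $\Upsilon_A[F\times Z]=p(F)\Upsilon_A[Z]$ for any variety $F$ and any
variety $Z$ over $A$.

(ii) If $A\to A'$ is a finite morphism of projective varieties, then
$\Upsilon_A[Z]=\Upsilon_{A'}[Z]$ for any variety $Z$ over $A$.
\end{lem}

\subsection{Moduli spaces of stable sheaves}
We reserve the unqualified word \emph{stable} for the following notion.

\begin{defi}\label{stable}
A sheaf $E$ of dimension at most one on a projective scheme is \emph{stable}
if $\chi(E)=1$ and $\chi(F)\le 0$ for every subsheaf $F\subsetneq E$.
\end{defi}

It is well known that when $\chi(E)=1$, this agrees with both Gieseker
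stability and Gieseker semistability, for every polarization. Indeed, if
$\deg F<\deg E$, then the integer $\chi(F)$ is at most $\deg F/\deg E$
exactly when $\chi(F)\le0$. If $\deg F=\deg E$, then $E/F$ is zero
dimensional and $\chi(F)\le0$ is automatic.

Thus stable sheaves have only scalar endomorphisms, and stability is an open
condition in flat families. Stable sheaves of fixed degree have a projective
moduli space, which carries a universal family because $\chi=1$.
(See~\cite[Proposition~2.3.1, Theorems~4.3.4, 4.6.5]{HL}.) For a Calabi-Yau
3-fold $X$, let $M_X(\beta)$ be the reduced moduli space of stable sheaves
of class $\beta$; for instance $M_X(0)=X$. Let $M^{-}_X(\beta)$ be the
analogous space of Gieseker semistable sheaves with $\chi=-1$. Both lie over
$\Chow_{\beta}(X)$ by $E\mapsto\cyc(E)$.

\subsection{Definition of the invariants}
\begin{defi}\label{gv}
For $\beta\in N_1(X)$, set
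$$P_X(\beta)=\begin{cases}
\Upsilon_{\Chow_{\beta}(X)}[M_X(\beta)]
 &\mbox{if $\beta$ is effective or zero},\\
\Upsilon_{\Chow_{-\beta}(X)}[M^{-}_X(-\beta)]
 &\mbox{if $-\beta$ is effective and non-zero},\\
0&\mbox{otherwise}.
\end{cases}$$
If $P_X(\beta)=0$, put $n_g^{\beta}(X)=0$. Otherwise let $m$ be the largest
value of $a+2b$ among the monomials $t^as^b$ of $P_X(\beta)$, which is twice
the dimension of the moduli space. Write
$t^{-m/2}P_X(\beta)=\sum\nu_l^{\alpha}t^{\alpha}s^{l-1}$ and put
$$n_g^{\beta}(X)=\sum_{\alpha+l\ge1}(-1)^{\alpha+g}\,l\,\nu_l^{\alpha}
\left\{\binom{\alpha+l+g}{2g+1}-\binom{\alpha+l+g-2}{2g+1}\right\}.$$
\end{defi}

All we need from the last formula is that $P_X(\beta)$ determines
$n_g^{\beta}(X)$.

\begin{rmk}
Our $P_X(\beta)$ is the polynomial $P((\beta,1),\sigma_{(0,\omega)})$
of~\cite[Section~4.4]{Toda}. There it is written as $\LL-1$ times a sum over
the decompositions of $\pm(\beta,1)$ into classes of semistable sheaves of
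one slope. The Euler characteristics of the summands are non-zero integers
of one sign which add up to $\pm1$, so only the trivial decomposition
occurs. Its term is the moduli space times $B\mathbb{G}_m$, and the factor
$\LL-1$ cancels $B\mathbb{G}_m$. This gives Definition~\ref{gv}.
\end{rmk}

\begin{lem}\label{dual}
We have $P_X(-\beta)=P_X(\beta)$.
\end{lem}
\begin{proof}
We may assume that $\beta$ is effective and non-zero. The functor
$\dR\hH om(-,\oO_X)[2]$ is an exact contravariant involution on pure one
dimensional sheaves. It preserves $\cyc$ and changes the sign of $\chi$, so
it preserves Gieseker semistability. Applied to the universal family, it
gives by the flatness criterion a bijective morphism
$M_X(\beta)\to M_X^{-}(\beta)$ over $\Chow_{\beta}(X)$.
\end{proof}

\section{Stable sheaves under flops}\label{flops}
In this section we describe the stable sheaves on both sides of a flop in
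terms of sheaves on one side.

\subsection{Generalities}
A \emph{flop} of Calabi-Yau 3-folds is a diagram
\begin{align}\label{flop}
W\stackrel{f^{\dag}}{\longrightarrow}Y\stackrel{f}{\longleftarrow}X,
\end{align}
where $Y$ is normal and projective, $f$ and $f^{\dag}$ are birational
morphisms of relative Picard number one contracting only finitely many
curves, and $\phi=f^{-1}\circ f^{\dag}$ is not an isomorphism. The variety
$Y$ has Gorenstein terminal singularities. Both morphisms are isomorphisms
away from its finite singular set $\Sigma$.

We have $\dR f_{\ast}\oO_X=\oO_Y$. Since $R^2f_{\ast}=0$, the vanishing of
$R^1f_{\ast}$ passes to quotient sheaves. In particular $H^1(\oO_Z)=0$ for
every closed subscheme $Z\subset X$ supported over $\Sigma$, and the
contracted curves $C_1,\dots,C_r\subset X$ are smooth and rational. We put
$$S_i=\oO_{C_i}(-1),\qquad
\cC_X=\{\mbox{sheaves $N$ on $X$}\mid\dR f_{\ast}N=0\},$$
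and define $\cC_W$ likewise. We quote the following results.

\begin{thm}\label{known}
(i) {\rm(\cite{Kof}, \cite[Theorem~1]{Ka})} A birational map of Calabi-Yau
3-folds is a composition of isomorphisms and flops of Calabi-Yau 3-folds.

(ii) {\rm(\cite[Section~2]{Kof})} Given a flop (\ref{flop}), each
$y\in\Sigma$ has an analytic neighborhood with an involution $\iota$ which
fixes $y$ and acts by $-1$ on the divisor class group of the germ $(Y,y)$.
Over this neighborhood there is an analytic isomorphism $\psi$ from $W$ to
$X$ with $f\circ\psi=\iota\circ f^{\dag}$.

(iii) {\rm(\cite[(4.3)--(4.7)]{Br})} Given a flop (\ref{flop}), there is a
Fourier-Mukai equivalence $\Phi\colon D(W)\to D(X)$ with
$$\dR f_{\ast}\circ\Phi\cong\dR f^{\dag}_{\ast},\qquad
\Phi(\cC_W[1])=\cC_X.$$
\end{thm}

In (ii), the germ is a hypersurface $x_1^2=h(x_2,x_3,x_4)$, and $\iota$
changes the sign of $x_1$. In (iii), $\Phi$ is the inverse of the functor
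obtained in~\cite{Br} by regarding $X$ as a moduli space of objects on $W$.

The next lemma is known from~\cite[Proposition~3.5.8]{VdB}. A direct proof
is given in Section~\ref{tech}.

\begin{lem}\label{null}
Every sheaf in $\cC_X$ is a successive extension of the sheaves $S_i$.
\end{lem}

\subsection{Admissible sheaves}
Fix a flop (\ref{flop}).

\begin{defi}
A sheaf $E$ on $X$ is \emph{admissible} if $R^1f_{\ast}E=0$ and $f_{\ast}E$
is a one dimensional stable sheaf on $Y$.
\end{defi}

An admissible sheaf $E$ has $\chi(E)=1$, and it is pure of dimension one
because $f_{\ast}E$ is. Every subsheaf $F\subset E$ satisfies
\begin{align}\label{sub}
\chi(F)=\chi(f_{\ast}F)-\length R^1f_{\ast}F\le\chi(f_{\ast}F)\le1.
\end{align}

\begin{lem}\label{push}
Let $E$ be a one dimensional sheaf on $X$ with $\dim f(\Supp E)=1$. Then $E$
is stable if and only if it is admissible and $\Hom(E,N)=0$ for all
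$N\in\cC_X$.
\end{lem}
\begin{proof}
Assume the latter conditions, and let $F\subset E$ have $\chi(F)\ge1$. Then
equality holds throughout (\ref{sub}), so $R^1f_{\ast}F=0$ and
$f_{\ast}F=f_{\ast}E$. Hence $E/F\in\cC_X$, which forces $F=E$. Thus $E$ is
stable.

Conversely let $E$ be stable. Its non-zero quotients have $\chi\ge1$, while
subsheaves of any $N\in\cC_X$ have no sections. So $\Hom(E,N)=0$. Next let
$G\subset f_{\ast}E$ have $\chi(G)\ge1$, and let $F$ be the image of
$f^{\ast}G\to E$. Locally over $Y$, the sheaf $F$ is a quotient of a sum of
copies of $\oO_X$, so $R^1f_{\ast}F=0$. Moreover $G\subset f_{\ast}F$, with
equality away from $\Sigma$. Therefore
$$\chi(F)=\chi(G)+\length(f_{\ast}F/G)\ge1.$$
Stability gives $F=E$, and hence $R^1f_{\ast}E=0$, $\chi(G)=1$ and
$G=f_{\ast}E$. At least one such $G$ exists, since
$\chi(f_{\ast}E)\ge\chi(E)=1$. So $E$ is admissible.
\end{proof}

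Fix a very ample divisor $H$ on $Y$. For $\beta\in N_1(W)$ we write
\begin{align}\label{deg}
\gamma=\phi_{\ast}\beta,\qquad
d=f^{\dag\ast}H\cdot\beta=f^{\ast}H\cdot\gamma.
\end{align}

\begin{prop}\label{sides}
Suppose that $d>0$.

(i) The stable sheaves of class $\gamma$ on $X$ are the admissible sheaves
$E$ of class $\gamma$ with $\Hom(E,S_i)=0$ for all $i$.

(ii) The functor $\Phi$ takes the stable sheaves of class $\beta$ on $W$
bijectively onto the admissible sheaves $E$ of class $\gamma$ with
$\Hom(S_i,E)=0$ for all $i$.
\end{prop}
\begin{proof}
Part (i) follows from Lemmas~\ref{null} and~\ref{push}.

For (ii), consider the objects $E\in D(X)$ for which $\dR f_{\ast}E$ is a
one dimensional stable sheaf. Say that such an object has \emph{type}
$[a,b]$ if
$$\Ext^k(N,E)=0\quad\mbox{for all }N\in\cC_X\mbox{ and }k\notin[a,b].$$
We claim that $E$ has type $[0,3]$ if and only if it is a sheaf. Sheaves
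clearly have this type. For the converse, use the exact sequences
$$0\to R^1f_{\ast}\hH^{k-1}(E)\to\hH^k(\dR f_{\ast}E)\to
f_{\ast}\hH^k(E)\to0.$$
The left terms are zero dimensional and $\dR f_{\ast}E$ is pure, so they all
vanish. Thus $\hH^k(E)\in\cC_X$ for $k\neq0$. If the lowest non-zero
cohomology sheaf $N$ sits in degree $k<0$, then $\Ext^k(N,E)\ne0$. If the
highest one $N$ sits in degree $k>0$, then $\Ext^{-k}(E,N)\neq0$, and so
$\Ext^{3+k}(N,E)\neq0$ by Serre duality. This proves the claim.

It follows that the objects of type $[1,3]$ are the admissible sheaves with
$\Hom(\cC_X,E)=0$. By Lemma~\ref{null} this vanishing may be tested on the
$S_i$. Since $\Ext^3(N,E)$ is dual to $\Hom(E,N)$, Lemma~\ref{push} shows
that the objects of type $[0,2]$ are the stable sheaves whose support has
one dimensional image in $Y$. The same statements hold on $W$. By
Theorem~\ref{known}~(iii), an object $E'\in D(W)$ has type $[0,2]$ if and
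only if $\Phi(E')$ has type $[1,3]$.

It remains to check that $[\Phi(E')]=\phi_{\ast}[E']$, which is done as
in~\cite[(4.6)]{Br} and~\cite[Section~5.1]{Toda}. Because $\Phi$ commutes
with push-forward to $Y$, it preserves $\chi$, and it does not change the
restriction of an object to $Y\setminus\Sigma$. So for a divisor $D$ on $W$,
the object $\Phi(\oO_W(D))$ has rank one and first Chern class
$\phi_{\ast}D$. Riemann-Roch gives
\begin{align*}
1-D\cdot[E']&=\chi(\oO_W(D),E')\\
&=\chi(\Phi(\oO_W(D)),\Phi(E'))=1-\phi_{\ast}D\cdot[\Phi(E')].
\end{align*}
This holds for all $D$, as required.
\end{proof}

\section{Counting injections and surjections}\label{count}
In this section we compare the two sets of admissible sheaves in
Proposition~\ref{sides}. We keep the notation (\ref{deg}) and assume $d>0$.
Let $B$ be the Chow variety of effective one cycles of degree $d$ on $Y$.
Every parameter space of sheaves below is regarded as a variety over $B$, by
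taking the fundamental cycle of the push-forward to $Y$.

For sheaves $E$, $F$ of dimension at most one on $X$, put
$$e(E,F)=\dim\Ext^1(E,F)-\dim\Hom(E,F).$$
Serre duality gives $\chi(E,F)=e(F,E)-e(E,F)$, and Riemann-Roch gives
$\chi(E,F)=0$. Hence
\begin{align}\label{sym}
e(E,F)=e(F,E).
\end{align}

\subsection{Framed sheaves}
Fix a polarization of $X$. Pure sheaves with a fixed Hilbert polynomial and
a uniform upper bound on the slopes of their subsheaves form a bounded
family~\cite[Theorem~3.3.7]{HL}. By (\ref{sub}), the admissible sheaves of
degree at most $\deg\gamma$ are therefore bounded. Choose an ample line
bundle $L$ such that all of them satisfy the condition
\begin{align}\label{reg}
E\otimes L\mbox{ is globally generated and }H^1(E\otimes L)=0.
\end{align}
Direct sums of the $S_i$ also satisfy (\ref{reg}).

A \emph{framing} of a sheaf $E$ satisfying (\ref{reg}) by a vector space $V$
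is an isomorphism $V\to H^0(E\otimes L)$. It gives an exact sequence
\begin{align}\label{pres}
0\to K_E\to V\otimes L^{-1}\to E\to0.
\end{align}
For a class $\delta$ with $\deg\delta\le\deg\gamma$, let $Q_{\delta}$ be the
set of isomorphism classes of admissible sheaves of class $\delta$, framed
by a fixed vector space $V_{\delta}$ of dimension $1+L\cdot\delta$. (It is
empty if there are no such sheaves.)

By (\ref{pres}), $Q_{\delta}$ is a subset of a Quot scheme, and this subset
is open. Indeed the class is locally constant, and being a framing is an
open condition. The condition $R^1f_{\ast}E=0$ is open because the top
direct image commutes with base change. Where it holds, the sheaves
$f_{\ast}E$ form a flat family by base change and the flatness criterion, so
their stability is open as well. We regard $Q_{\delta}$ as a variety.

\begin{lem}\label{ext}
Let $E_1$, $E_2$ be sheaves of dimension at most one, framed by $V_1$,
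$V_2$. Consider extensions $0\to E_1\to E\to E_2\to0$ with a framing of $E$
by $V_1\oplus V_2$, such that $H^0(-\otimes L)$ gives the standard sequence
$0\to V_1\to V_1\oplus V_2\to V_2\to0$. Their isomorphism classes are in
bijection with $\Hom(K_{E_2},E_1)$, and
$$\dim\Hom(K_{E_2},E_1)=\dim V_1\cdot\dim V_2+e(E_2,E_1).$$
\end{lem}
\begin{proof}
Any extension $E$ satisfies (\ref{reg}), and a framing of the stated kind is
the same as a lift of $V_2\otimes L^{-1}\to E_2$ to $E$. The lift restricts
to a homomorphism $K_{E_2}\to E_1$. Conversely, pushing out the sequence
(\ref{pres}) for $E_2$ along such a homomorphism gives an extension with a
lift. These constructions are mutually inverse. Since $H^1(E_1\otimes L)=0$,
the dimension is read off from the exact sequence
$$0\to\Hom(E_2,E_1)\to V_2^{\vee}\otimes V_1\to\Hom(K_{E_2},E_1)
\to\Ext^1(E_2,E_1)\to0.$$
\end{proof}

\subsection{The double count}
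For $n\in\ZZ_{\ge0}^r$, put $T=\bigoplus_iS_i^{\oplus n_i}$ and
\begin{align*}
I_n&=\{(E,u)\mid E\in Q_{\gamma},\ u\colon T\to E\mbox{ injective}\},\\
J_n&=\{(E,u)\mid E\in Q_{\gamma},\ u\colon E\to T\mbox{ surjective}\}.
\end{align*}
Over the strata of a stratification of $Q_{\gamma}$ these are open subsets
of vector bundles, so they have classes in $K_0(\Var/B)$. We first count
them by the cokernel or kernel of $u$.

\begin{prop}\label{double}
We have $[I_n]=[J_n]$ in $K_0(\Var/B)$.
\end{prop}
\begin{proof}
Put $\delta=\gamma-[T]$. If $E$ is an extension of $F$ and $T$ in either
order, then $\dR f_{\ast}E\cong\dR f_{\ast}F$. So $E$ is admissible of class
$\gamma$ if and only if $F$ is admissible of class $\delta$, and then they
have the same image in $B$. If $Q_{\delta}$ is empty, so are $I_n$ and
$J_n$. Otherwise put $U=H^0(T\otimes L)$, which frames $T$, and identify
$V=V_{\gamma}$ with $U\oplus V_{\delta}$.

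A point of $I_n$ induces a linear injection $U\to V$. A point of $J_n$
induces a linear surjection $V\to U$, because $\ker u$ satisfies
(\ref{reg}). This defines $\GL(V)$-equivariant maps
$$I_n\to\Inj(U,V),\qquad J_n\to\Surj(V,U).$$
Let $I^0$ and $J^0$ be the fibers over the standard inclusion and the
standard projection. The group $\GL(V)$ acts transitively on both targets,
and the orbit maps have Zariski local sections, obtained by completing
bases. Changing a framing does not affect the image in $B$. Hence
$$[I_n]=[\Inj(U,V)]\cdot[I^0],\qquad[J_n]=[\Surj(V,U)]\cdot[J^0].$$
Transposition of matrices gives $\Inj(U,V)\cong\Surj(V,U)$, so it remains to
compare $I^0$ and $J^0$.

For a point of $I^0$ the cokernel $F$ of $u$ is framed by $V_{\delta}$, and
for a point of $J^0$ so is the kernel $F$. Thus Lemma~\ref{ext} gives
bijections
$$\coprod_{F\in Q_{\delta}}\Hom(K_F,T)\to I^0,\qquad
\coprod_{F\in Q_{\delta}}\Hom(K_T,F)\to J^0.$$
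After stratifying $Q_{\delta}$, the two sources are vector bundles. The
bijections are maps over $B$, since the push-out can be formed in families.
The ranks of the two bundles at $F$ are
$$\dim U\cdot\dim V_{\delta}+e(F,T),\qquad
\dim U\cdot\dim V_{\delta}+e(T,F),$$
and these agree by (\ref{sym}). Therefore $[I^0]=[J^0]$.
\end{proof}

Next we count $I_n$ and $J_n$ by the sheaf $E$. A homomorphism $T\to E$
consists of an $n_i$-tuple in $\Hom(S_i,E)$ for each $i$. Likewise a
homomorphism $E\to T$ consists of an $n_i$-tuple in $\Hom(E,S_i)$ for each
$i$.

\begin{lem}\label{indep}
Let $E$ be admissible. A homomorphism $T\to E$ is injective if and only if
each of its $r$ tuples is linearly independent. The same condition
characterizes the surjective homomorphisms $E\to T$.
\end{lem}
\begin{proof}
In both cases the image $F$ lies in $\cC_X$. Indeed $R^1f_{\ast}F=0$,
because $F$ is a quotient of $T$ or of $E$. Also $f_{\ast}F=0$, because it
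is supported on $\Sigma$ and is contained either in the pure sheaf
$f_{\ast}E$ or in $f_{\ast}T=0$.

So the kernel $N$ of $T\to E$ lies in $\cC_X$. By Lemma~\ref{null}, it is
zero if and only if $\Hom(S_i,N)=0$ for all $i$. Since
$\Hom(S_i,T)=\CC^{n_i}$, the space $\Hom(S_i,N)$ is the space of linear
relations in the $i$-th tuple. In the same way the cokernel $N'$ of $E\to T$
lies in $\cC_X$. It is zero if and only if $\Hom(N',S_i)=0$ for all $i$, and
$\Hom(N',S_i)$ is again the space of linear relations in the $i$-th tuple.
\end{proof}

\begin{prop}\label{positive}
If $d>0$, then $\Upsilon_B[M_W(\beta)]=\Upsilon_B[M_X(\gamma)]$.
\end{prop}
\begin{proof}
If $Q_{\gamma}$ is empty, then both moduli spaces are empty by
Proposition~\ref{sides}. So assume that it is not. For $h\in\ZZ^r_{\ge0}$,
define locally closed subsets
\begin{align*}
Q^{+}_h&=\{E\in Q_{\gamma}\mid\dim\Hom(S_i,E)=h_i\mbox{ for all }i\},\\
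Q^{-}_h&=\{E\in Q_{\gamma}\mid\dim\Hom(E,S_i)=h_i\mbox{ for all }i\}.
\end{align*}
Only finitely many are non-empty. Put
$\Delta_h=\Upsilon_B[Q_h^{+}]-\Upsilon_B[Q_h^{-}]$. The variety of linearly
independent $a$-tuples in $\CC^b$ has class
$\prod_{k=0}^{a-1}(\LL^b-\LL^k)$, and $p(\mathbb{A}^1)=t^2$. By
Lemmas~\ref{indep} and~\ref{ups}~(i), Proposition~\ref{double} therefore
gives
$$\sum_hc_{n,h}\Delta_h=0\quad\mbox{for all }n,\qquad
c_{n,h}=\prod_{i=1}^r\prod_{k=0}^{n_i-1}(t^{2h_i}-t^{2k}).$$
Here $c_{n,h}\ne0$ exactly when $h_i\ge n_i$ for all $i$. Suppose that some
$\Delta_h$ is non-zero, and choose such an $h$ with $\sum h_i$ maximal. The
equation for $n=h$ reads $c_{h,h}\Delta_h=0$, which is impossible in
$\ZZ[t,s]$. Hence all $\Delta_h$ vanish, and in particular $\Delta_0=0$.

Let $\eE$ be the relative Fourier-Mukai transform, under $\Phi$, of the
universal family over $M_W(\beta)$. By Proposition~\ref{sides}~(ii) and the
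flatness criterion, it is a flat family of sheaves on $X$, in which each
sheaf occurring in $Q_0^{+}$ appears exactly once. These sheaves have only
scalar automorphisms. So the bundle of frames of
$\mathrm{pr}_{\ast}(\eE\otimes L)$ modulo scalars maps bijectively to
$Q_0^{+}$. This bundle is Zariski locally trivial over $M_W(\beta)$, and the
map is over $B$ because $\Phi$ commutes with push-forward to $Y$. The same
argument applies to the universal family over $M_X(\gamma)$, by
Proposition~\ref{sides}~(i). We obtain
$$[Q_0^{+}]=[\PGL(V_{\gamma})]\cdot[M_W(\beta)],\qquad
[Q_0^{-}]=[\PGL(V_{\gamma})]\cdot[M_X(\gamma)].$$
Since $p(\PGL(V_{\gamma}))\neq0$, the result follows from $\Delta_0=0$.
\end{proof}

\section{Birational invariance of the counting invariants}\label{Bir}
\subsection{Contracted classes}
We keep the flop (\ref{flop}) and the notation (\ref{deg}). For classes of
degree zero on $Y$, no counting is needed.

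\begin{prop}\label{zero}
If $d=0$, then $[M_W(\beta)]=[M_X(-\gamma)]$ in $K_0(\Var/\CC)$.
\end{prop}
\begin{proof}
Let $Z_W\subset W$ and $Z_X\subset X$ be the scheme theoretic preimages of
the reduced set $\Sigma$. By Theorem~\ref{known}~(ii) and GAGA, the maps
$\psi$ give an isomorphism of projective schemes $\psi\colon Z_W\to Z_X$.
This settles the case $\beta=0$, because
$$[W]=[Y\setminus\Sigma]+[Z_W]=[Y\setminus\Sigma]+[Z_X]=[X].$$

Let $D$ be a divisor on $X$. Near $y\in\Sigma$, the divisors $\psi^{\ast}D$
and $\phi_{\ast}^{-1}D$ are the strict transforms of $\iota^{\ast}f_{\ast}D$
and $f_{\ast}D$. Since $\iota$ acts by $-1$ on the class group and
$f^{\dag}$ contracts no divisor, their sum is principal near the fiber over
$y$. It follows that
\begin{align}\label{sign}
[\psi(C)]=-\phi_{\ast}[C]\quad\mbox{for every curve }C\subset Z_W.
\end{align}

Now let $\beta\neq0$, and let $E$ be a stable sheaf of class $\beta$. It is
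pure and $d=0$, so its support is a union of contracted curves. As $E$ has
only scalar endomorphisms, the support lies over a single $y\in\Sigma$. The
maximal ideal of $\oO_{Y,y}$ acts on $E$ by nilpotent endomorphisms, hence
by zero. So $E$ is a sheaf on $Z_W$. In the same way, the stable sheaves of
class $-\gamma$ on $X$ are sheaves on $Z_X$. Definition~\ref{stable} does
not involve a polarization. Hence by (\ref{sign}), the moduli space of
stable sheaves on $Z_W$ whose class in $N_1(W)$ is $\beta$ maps bijectively
both to $M_W(\beta)$ and to $M_X(-\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{result}}
\begin{proof}
By Theorem~\ref{known}~(i), it suffices to prove $P_W(\beta)=P_X(\gamma)$
for a flop (\ref{flop}). By Lemma~\ref{dual} we may assume $d\ge0$.

Suppose that $d>0$. Push-forward of cycles is a morphism
$\Chow_{\gamma}(X)\to B$ of projective varieties~\cite[Theorem~I.6.8]{Ko}.
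A cycle in a given fiber is determined by the multiplicities of the $C_i$,
and these are bounded by $\deg\gamma$. So the morphism is finite, and the
same is true on $W$. Neither $-\beta$ nor $-\gamma$ is effective. Hence
Lemma~\ref{ups}~(ii) and Proposition~\ref{positive} give
$$P_W(\beta)=\Upsilon_B[M_W(\beta)]=\Upsilon_B[M_X(\gamma)]=P_X(\gamma).$$
(For a class which is not effective, the corresponding outer equality reads
$0=0$.)

Suppose that $d=0$. The Chow varieties of the classes $\pm\beta$ and
$\pm\gamma$ are finite sets, so over them $\Upsilon$ equals $p$ by
Lemma~\ref{ups}~(ii). If $\beta=0$, Proposition~\ref{zero} gives
$P_W(0)=p(W)=p(X)=P_X(0)$. If $\beta\neq0$, at most one of $\pm\beta$ is
effective, and at most one of $\pm\gamma$. By Lemma~\ref{dual} and
Proposition~\ref{zero}, applied to both $\beta$ and $-\beta$,
\begin{align*}
P_W(\beta)&=p(M_W(\beta))+p(M_W(-\beta))\\
&=p(M_X(-\gamma))+p(M_X(\gamma))=P_X(\gamma).
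\end{align*}
The equality of the invariants $n_g$ now follows from Definition~\ref{gv}.
\end{proof}

\section{Some technical lemmas}\label{tech}
We finish with the two proofs postponed above.

\subsection{Proof of Lemma~\ref{ups}}
\begin{proof}
The construction is that of~\cite[Section~4.1]{Toda}. The decomposition
theorem writes $\dR\pi_{\ast}\CC_Z$ as $\bigoplus_j\mathcal{P}_j[-j]$ with
$\mathcal{P}_j$ perverse, and hard Lefschetz holds for $H$ on each
$H^{\ast}(A,\mathcal{P}_j)$; see~\cite[6.2.5, 6.2.10]{BBD}. Thus
$H^{\ast}(Z)\cong\bigoplus_jH^{\ast-j}(A,\mathcal{P}_j)$ as graded
$\CC[\eta]$-modules, and the sizes and degrees of the Jordan cells are
determined by the numbers $\dim H^i(A,\mathcal{P}_j)$. So $P(Z,\pi)$ is
independent of $H$.

By~\cite[Theorem~5.1]{Bit}, $K_0(\Var/A)$ is generated by the smooth
projective varieties over $A$, subject to $[\emptyset]=0$ and
$[\widetilde{Z}]+[Z']=[Z]+[D]$. Here $\widetilde{Z}$ is the blow-up of $Z$
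along a smooth center $Z'$, and $D$ is the exceptional divisor. The blow-up
and projective bundle formulas give an isomorphism
$$H^{\ast}(\widetilde{Z})\oplus H^{\ast}(Z')\cong
H^{\ast}(Z)\oplus H^{\ast}(D)$$
of graded $H^{\ast}(Z)$-modules, hence of graded $\CC[\eta]$-modules. So
$\Upsilon_A$ exists and is unique.

It suffices to check (i) and (ii) for smooth projective $F$ and $Z$. Then
(i) is the K\"unneth formula. Part (ii) holds because an ample divisor on
$A'$ pulls back to an ample divisor on $A$.
\end{proof}

\subsection{Proof of Lemma~\ref{null}}
\begin{proof}
A sheaf lies in $\cC_X$ if and only if it is supported on $\bigcup C_i$ and
has $H^0=H^1=0$. In particular a non-zero $N\in\cC_X$ is pure of dimension
one. By induction on the degree, it suffices to show that $N\cong S_i$ for
some $i$ when $N$ has no non-zero proper subsheaf in $\cC_X$. In that case
every subsheaf $0\ne F\subsetneq N$ has $\chi(F)=-h^1(F)<0$.

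Take any closed point $x\in\Supp N$. Since $N$ has no cohomology and has
depth one at $x$, we have
$$\Hom(\iI_x,N)\cong\Ext^1(\oO_x,N)\neq0.$$
The image of a non-zero homomorphism $\iI_x\to N$ has the form
$\iI_x/\iI_Z$, where $Z$ is a one dimensional subscheme supported on
$\bigcup C_i$. As $H^1(\oO_Z)=0$, this image has Euler characteristic
$h^0(\oO_Z)-1\ge0$. Hence
$$N\cong\iI_x/\iI_Z,\qquad h^0(\oO_Z)=1.$$
By the second equality, $Z$ is connected and $\oO_Z$ is pure. The
annihilator of $N$ in $\oO_Z$ is supported at $x$, so it vanishes. Thus $Z$
is the scheme theoretic support of $N$, and does not depend on $x$.

Now $N\cong\oO_Z$ away from $x$. Since $x$ is arbitrary, $N$ is invertible
on $Z$. So the ideal of every closed point of $Z$ is invertible, and $Z$ is
a smooth connected curve. Therefore $Z=C_i$ for some $i$, and
$N\cong\oO_{C_i}(-x)\cong S_i$.
\end{proof}

\end{document}
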